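\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Gaussian lower bound for the Boltzmann-Fermi-Dirac equation]
{On the Boltzmann-Fermi-Dirac Equation for Hard Potential: A Short Proof of the Gaussian Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An and Park proved that solutions of the spatially homogeneous Boltzmann-Fermi-Dirac equation with cutoff hard potential ($0\leq\gamma\leq2$), other than the saturated equilibria, acquire a Gaussian lower bound instantly. We give a short, self-contained proof under the same hypotheses. (1) A union bound over the three velocities in the gain term gives positivity of $f$ and $1-f$ on every ball. (2) A single induction gives the Gaussian tail. (3) Initial data of zero entropy are treated without the entropy identity. The proof also bounds $1-f$ from below uniformly in the velocity, and makes the dependence on time explicit.
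\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The velocity distribution $f(t,v)\in[0,1]$ of a spatially homogeneous gas of fermions obeys the Boltzmann-Fermi-Dirac equation
\begin{equation}\label{eq:BFD}
\partial_t f=Q_{FD}(f,f),\qquad f(0,v)=f_0(v),\qquad t\geq0,\ v\in\R^3,
\end{equation}
where
\[
Q_{FD}(f,f)\coloneqq\int_{\R^3\times\Sp}B\,\big(f'f'_*(1-f)(1-f_*)-ff_*(1-f')(1-f'_*)\big)\,d\sigma dv_*.
\]
The symbols $f_*,f',f'_*$ stand for the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad
v'_*=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma.
\]
Our collision kernels have the form
\begin{equation}\label{eq:kernel}
B=|v-v_*|^\gamma b(\cos\theta),\qquad
\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma,\quad\theta\in[0,\pi],
\end{equation}
with $0\leq\gamma\leq2$ and $b$ nonnegative and even. We keep the labels that the hypotheses on $b$ carry in \cite{AP}.

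\smallskip
\textbf{(H1)} $C_b\coloneqq2\pi\int_0^\pi b(\cos\theta)\sin\theta\,d\theta<\infty$.

\textbf{(H2)} $b(\cos\theta)\geq c_b>0$ for $\theta\in[\pi/4,3\pi/4]$.

\textbf{(H5)} $b(\cos\theta)>0$ for $\theta\in(0,\pi)$.
\smallskip

\noindent The first two are in force everywhere below. The third is assumed only where stated.

The entropy
\[
S(f)\coloneqq-\int_{\R^3}\big(f\ln f+(1-f)\ln(1-f)\big)\,dv
\]
is nonnegative, and it vanishes exactly when $f$ is a.e.\ an indicator function. We call $f$ \textit{saturated} if it is a.e.\ the indicator of a ball $\{|v-u|\leq r\}$ with $r\geq0$. A conservative solution with such an initial datum is stationary, because $(|v-u|^2-r^2)(f(t)-f_0)$ is nonnegative and has integral zero. These are the saturated equilibria, and they have no positive lower bound.

\subsection{History}
For the classical Boltzmann equation, Carleman \cite{C} obtained a lower bound of order $e^{-C|v|^{2+\epsilon}}$, and Pulvirenti and Wennberg \cite{PW} reached the Gaussian order. They first find a lower bound on one ball from a twice iterated gain operator. They then enlarge the radius repeatedly by a factor close to $\sqrt2$. Mouhot \cite{M} carried this scheme over to the torus. Recently He, Jiang, Kim, Lee, and Park \cite[Section 3]{HJKLP} used a lower bound for the classical gain operator that survives the removal of a small subset of the ball.

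For fermions, the Cauchy problem was studied by Lu \cite{Lu01} and Lu and Wennberg \cite{LW}. Lu classified the equilibria \cite{Lu01,Lu22}, and Liu and Lu \cite{LL} proved strong convergence to equilibrium at all temperatures for a class of kernels. The obstacle to a lower bound is that the Pauli factors $1-f$ may vanish. Borsoni and Lods \cite{BL} observed that the proof in \cite{PW} applies once $1-f$ is known to be bounded below. For the Fermi-Dirac-Fokker-Planck equation, Alonso and Lods \cite{AL} showed that such a gap appears after a finite time.

The Gaussian lower bound for \eqref{eq:BFD} with general data is due to An and Park \cite[Theorem 1.3]{AP}, and theirs is the only proof we know. It estimates a twice iterated cubic gain operator by means of the Carleman representation, continuous approximation, a covering argument, and several lemmas on intersections of spheres, planes, and balls. Two infinite spreading iterations follow. For data of zero entropy it uses Lu's classification and the entropy identity, whose proof there draws on moment estimates.

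\subsection{Main results}
Write $\jb v=(1+|v|^2)^{1/2}$, and let $L^1_2$ be the space with norm $\|f\|_{1,2}=\int|f|\jb v^2dv$. As in \cite{AP}, a \textit{solution} is a function $f\in C([0,\infty),L^1_2)$ with $0\leq f\leq1$ that conserves mass, momentum, and energy, and satisfies
\[
f(t,v)=f_0(v)+\int_0^tQ_{FD}(f,f)(\tau,v)\,d\tau\qquad(t\geq0,\ v\notin Z)
\]
for a fixed null set $Z$. Since $f$ is arbitrary on $Z$, pointwise statements concern $v\notin Z$.

\begin{theorem}\label{thm:main}
Let the kernel \eqref{eq:kernel} satisfy $0\leq\gamma\leq2$, (H1), and (H2), and let $f$ be a solution of \eqref{eq:BFD}.

\noindent\textbf{(1)} If $S(f_0)>0$, there is a constant $C>0$, depending only on $\gamma,C_b,c_b$, and $f_0$, such that
\begin{equation}\label{eq:main}
\kappa(t)^{1+|v|^2}\leq f(t,v)\leq1-\kappa(t),\qquad
\kappa(t)\coloneqq e^{-C(t+|\ln t|)},
\end{equation}
for all $t>0$ and $v\notin Z$.

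\noindent\textbf{(2)} If (H5) holds and $f_0$ is not saturated, then $S(f(s))>0$ for every $s>0$. Hence \eqref{eq:main} holds for $t>s$, with $\kappa(t-s)$ in place of $\kappa(t)$ and with $C$ depending only on $\gamma,C_b,c_b$, and $f(s)$.
\end{theorem}

\begin{remark}
Theorem 1.3 of \cite{AP} asserts, under the same hypotheses, that
\[
C_1(t)e^{-C_2(t)|v|^2}\leq f(t,v)\leq1-C_1(t)e^{-C_2(t)|v|^{2\ln3/\ln2}}.
\]
If $S(f_0)>0$, this follows with $C_1=\kappa$ and $C_2=-\ln\kappa$. As required there, $1/C_1$ and $C_2$ are bounded on compact subsets of $(0,\infty)$. If $S(f_0)=0$, we obtain the statement of \cite{AP}, including its dependence of the constants, by taking $T_0=1$ and $s=\frac12\min\{t/2,T_0\}$. The upper bound in \eqref{eq:main} is stronger, since its gap does not close as $|v|\to\infty$. The separate theorems of \cite{AP} on well-posedness and moments are neither used nor reproved here.
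\end{remark}

It is conjectured in \cite[Remark 1.4]{AP} that the loss in the constants as $t\to\infty$ is technical. Together with the convergence theorem of \cite{LL}, our proof confirms this for a class of kernels that includes hard spheres.

\begin{corollary}\label{cor:uniform}
Assume $0<\gamma\leq1$, (H1), and $\inf b>0$. If $f$ is a solution and $f_0$ is not saturated, then for each $t_0>0$ there is $\kappa_0>0$ such that
$\kappa_0^{1+|v|^2}\leq f(t,v)\leq1-\kappa_0$ for all $t\geq t_0$ and $v\notin Z$.
\end{corollary}

The main simplification is the following. Fix $v$ and keep $\theta$ in $[\pi/4,3\pi/4]$. Then each of $v_*,v',v'_*$ has a bounded density under $d\sigma dv_*$, so deleting a small set of velocities deletes few collisions, uniformly in $v$. A single application of the gain operator therefore turns a density point into a whole ball of positivity (Lemma \ref{lem:union}). This is a cubic counterpart of the estimate in \cite{HJKLP} mentioned above.

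We retain from \cite{AP} the Duhamel formulation for $f$ and $1-f$, and the idea of starting at a density point. For $\gamma>0$, a version of Lemma \ref{lem:far} appears in \cite[Section 8]{AP}, where it serves to propagate weighted $L^\infty$ bounds. Doubling the energy while squaring the lower bound is the method of \cite{C,PW}. Everything needed for Theorem \ref{thm:main} is proved below.

Section \ref{sec:prelim} recalls the geometry of collisions, and Section \ref{sec:lemmas} contains three estimates for the gain operator. Positivity on balls and the zero entropy case are treated in Section \ref{sec:pos}. The proof is completed in Section \ref{sec:gauss}.

\subsection{Notation}
\begin{itemize}
\item $\Ba_r(u)$ is the closed ball of radius $r$ and center $u$, and $\Ba_r=\Ba_r(0)$.
\item $|E|$ is the Lebesgue measure of $E$, and $x^+=\max\{x,0\}$.
\item A set $E$ \textit{almost fills} a ball $\Ba$ if $|\Ba\setminus E|\leq10^{-7}|\Ba|$.
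\item $\rho=\int f_0\,dv$ is the mass. We assume $\rho>0$, as holds in both parts of Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminary}\label{sec:prelim}

The points $v,v',v_*,v'_*$ form a rectangle with sides
\begin{equation}\label{eq:sides}
|v-v'|=|v_*-v'_*|=|v-v_*|\sin\tfrac\theta2,\qquad
|v-v'_*|=|v_*-v'|=|v-v_*|\cos\tfrac\theta2,
\end{equation}
and the two outgoing energies are
\begin{equation}\label{eq:energies}
|v'|^2,\ |v'_*|^2=\tfrac12\big(|v|^2+|v_*|^2\pm|v-v_*|\,\sigma\cdot(v+v_*)\big).
\end{equation}
The map $\sigma\mapsto-\sigma$ exchanges $v'$ with $v'_*$, and $\theta$ with $\pi-\theta$.

We need one standard change of variables \cite{ADVW,Lu08}. For fixed $v$ and nonnegative Borel functions $\beta$ and $\Psi$,
\begin{equation}\label{eq:change}
\int_{\R^3\times\Sp}\beta(\theta)\Psi(v'_*)\,d\sigma dv_*
=2\pi\int_0^\pi\frac{\beta(\theta)\sin\theta}{\cos^3(\theta/2)}\int_{\R^3}\Psi(w)\,dw\,d\theta.
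\end{equation}
Indeed, neither side changes when $\Psi$ is rotated about $v$, so by averaging we may assume $\Psi(w)=\psi(|w-v|)$. Then $\Psi(v'_*)=\psi(|v-v_*|\cos\frac\theta2)$, and \eqref{eq:change} is a dilation of $v_*-v$ at fixed $\theta$. In particular, for every $v$, the pairs $(v_*,\sigma)$ for which $v_*$, $v'$, or $v'_*$ lies in a given null set form a null set.

For fixed $v$, define a measure on the pairs $(v_*,\sigma)$ by
\[
d\mu_v\coloneqq\frac{1}{2\sqrt2\,\pi}\one_{\{\pi/4\leq\theta\leq3\pi/4\}}\,d\sigma dv_*.
\]
The band of admissible $\sigma$ has area $2\sqrt2\,\pi$, and on this band
\begin{equation}\label{eq:angles}
\tfrac13\leq\sin\tfrac\theta2,\ \cos\tfrac\theta2\leq\tfrac{13}{14}.
\end{equation}
Hence, by \eqref{eq:change}, every $\Psi\geq0$ satisfies
\begin{equation}\label{eq:marginals}
\int\Psi(v_*)\,d\mu_v=\int_{\R^3}\Psi,\qquad
\int\Psi(v')\,d\mu_v=\int\Psi(v'_*)\,d\mu_v\leq27\int_{\R^3}\Psi.
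\end{equation}
Finally, (H2) gives
\begin{equation}\label{eq:Bmu}
B\,d\sigma dv_*\geq c_b|v-v_*|^\gamma\,d\mu_v.
\end{equation}

\section{Some lemmas for the gain operator}\label{sec:lemmas}

For $0\leq\phi\leq1$, set
\[
P[\phi](v)\coloneqq\int_{\R^3\times\Sp}B\,\phi'\phi'_*(1-\phi_*)\,d\sigma dv_*,
\]
so that $Q_{FD}(f,f)=(1-f)P[f]-fP[1-f]$. From now on $f$ is a solution and $K\coloneqq7C_b\|f_0\|_{1,2}$.

\begin{lemma}\label{lem:duhamel}
For $\phi=f$ and for $\phi=1-f$, and for all $0\leq s\leq t$ and $v\notin Z$,
\begin{equation}\label{eq:duhamel}
\phi(t,v)\geq e^{-K\jb v^\gamma(t-s)}\phi(s,v)
+\int_s^te^{-K\jb v^\gamma(t-\tau)}P[\phi](\tau,v)\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Both functions solve $\partial_t\phi+\nu\phi=P[\phi]$ with $\nu=P[f]+P[1-f]$. It is therefore enough to prove $\nu\leq K\jb v^\gamma$. Since $|v-w|\leq\jb v\jb w$, conservation of mass and energy gives
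\[
I\coloneqq\int_{\R^3}|v-w|^\gamma f(t,w)\,dw\leq\|f_0\|_{1,2}\jb v^\gamma.
\]
Clearly $P[1-f]\leq C_bI$. By the symmetry $\sigma\mapsto-\sigma$, \eqref{eq:sides}, and \eqref{eq:change},
\[
P[f]\leq2\int_{\{\theta\leq\pi/2\}}b(\cos\theta)\big(\sqrt2\,|v-v'_*|\big)^\gamma f'_*\,d\sigma dv_*
\leq2^{(3+\gamma)/2}C_bI\leq6C_bI.\qedhere
\]
\end{proof}

The next lemma fills the holes in a ball and enlarges the ball at the same time.

\begin{lemma}\label{lem:union}
Let $0\leq\phi\leq1$, and suppose that $E=\{\epsilon\leq\phi\leq1-\epsilon\}$ almost fills $\Ba_r(u)$. Then
\[
P[\phi](v)\geq c\,r^{3+\gamma}\epsilon^3\qquad\text{for every }v\in\Ba_{41r/40}(u),
\]
where $c>0$ depends only on $c_b$.
\end{lemma}

\begin{proof}
Take $u=0$. The pairs $(v_*,\sigma)$ with $|v_*|\leq r/40$ and $\theta\in[\pi/4,3\pi/4]$ have $\mu_v$-measure $m\coloneqq40^{-3}|\Ba_r|$. For these pairs, \eqref{eq:sides} and \eqref{eq:angles} give
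\[
|v'|,|v'_*|\leq|v_*|+\frac{13}{14}|v-v_*|\leq\frac r{40}+\frac{13}{14}\cdot\frac{42r}{40}=r.
\]
Discard the pairs for which one of $v_*,v',v'_*$ lies in $\Ba_r\setminus E$. By \eqref{eq:marginals}, their measure is at most $55\cdot10^{-7}|\Ba_r|\leq3m/8$. Discard also those with $|v-v_*|\leq r/80$, whose measure is at most $m/8$. On the remaining pairs $\phi'\phi'_*(1-\phi_*)\geq\epsilon^3$. Thus \eqref{eq:Bmu} gives $P[\phi](v)\geq c_b(r/80)^\gamma\epsilon^3m/2$.
\end{proof}

At large velocities the conservation laws control the Pauli factors. Fix $R\geq1$, depending only on $\rho$ and $\|f_0\|_{1,2}$, with $R^2\geq110\|f_0\|_{1,2}/\rho$ and $|\Ba_R|\geq\rho+1$. Then, for all $t\geq0$,
\begin{equation}\label{eq:R}
\int_{|w|\geq R}f(t,w)\,dw\leq\frac{\rho}{110},\qquad
\int_{\Ba_R}\big(1-f(t,w)\big)\,dw\geq1.
\end{equation}

\begin{lemma}\label{lem:far}
If $t\geq0$ and $|v|\geq7R$, then $P[1-f](t,v)\geq\frac18c_b\rho\jb v^\gamma$.
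\end{lemma}

\begin{proof}
Let $|v_*|\leq R$ and $\theta\in[\pi/4,3\pi/4]$. Then $|v-v_*|\geq\jb v/2$, and $|v'|,|v'_*|\geq\frac13|v-v_*|-R\geq R$. Since $f_*(1-f')(1-f'_*)\geq f_*-f'-f'_*$, we get from \eqref{eq:Bmu} and \eqref{eq:marginals}
\[
P[1-f]\geq\frac{c_b\jb v^\gamma}{4}\int_{\{|v_*|\leq R\}}(f_*-f'-f'_*)\,d\mu_v
\geq\frac{c_b\jb v^\gamma}{4}\Big(\rho-55\int_{|w|\geq R}f\,dw\Big).
\]
The last bracket is at least $\rho/2$ by \eqref{eq:R}.
\end{proof}

\section{Positivity}\label{sec:pos}

\subsection{Positive entropy}
Suppose $S(f_0)>0$. Then $\{\epsilon\leq f_0\leq1-\epsilon\}$ has positive measure for some $\epsilon>0$. By the Lebesgue density theorem, there are $u\in\R^3$ and $r>0$ such that
\begin{equation}\label{eq:seed}
\{\epsilon\leq f_0\leq1-\epsilon\}\ \text{ almost fills }\ \Ba_r(u).
\end{equation}

\begin{proposition}\label{prop:balls}
Assume \eqref{eq:seed}. For each $L>0$, there are $a>0$ and an integer $N\geq2$, depending only on $L,K,\gamma,c_b,\epsilon,u$, and $r$, such that
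\[
h(t,v)\coloneqq\min\{f(t,v),1-f(t,v)\}\geq(at)^{N-1}\qquad(0<t\leq1,\ v\in\Ba_L\setminus Z).
\]
\end{proposition}

\begin{proof}
Let $r_n=(41/40)^nr$. Suppose that, for some $c_n>0$ and some integer $k_n\geq0$, the set $\{h(t,\cdot)\geq c_nt^{k_n}\}$ almost fills $\Ba_{r_n}(u)$ for all $0<t\leq1$. This is true for $n=0$, with $k_0=0$, by \eqref{eq:seed} and the first term of \eqref{eq:duhamel}. Apply Lemma \ref{lem:union} to $f(\tau)$ and to $1-f(\tau)$, and insert the result in the second term of \eqref{eq:duhamel}. For some $c_{n+1}>0$, we obtain
\[
h(t,v)\geq c_{n+1}t^{3k_n+1}\qquad(0<t\leq1,\ v\in\Ba_{r_{n+1}}(u)\setminus Z).
\]
So the step can be repeated, and after finitely many steps the ball contains $\Ba_L$.
\end{proof}

\subsection{Zero entropy}
This subsection is needed only for Theorem \ref{thm:main}-(2). The following lemma is a case of Lu's classification of equilibria \cite{Lu01,Lu22}. We give a direct proof.

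\begin{lemma}\label{lem:ball}
Let $E\subset\R^3$ be a bounded Borel set with $|E|>0$, and let $g=\one_E$. If $gg_*(1-g')(1-g'_*)=0$ for a.e.\ $(v,v_*,\sigma)$, then $E$ is a ball up to a null set.
\end{lemma}

\begin{proof}
Let $A$ be the support of the measure $g\,dv$. Removing a null set, we may assume $E\subset A$. Fix a unit vector $n$, and let $p$ maximize $v\cdot n$ over the compact set $A$.

\smallskip
\noindent\textit{Step 1: a differential inequality.} For $q,x,k\in\R^3$ with $x\neq0$, the rectangle
\[
v_*=q,\qquad v'=q+x,\qquad v'_*=q+k\times x,\qquad v=q+x+k\times x
\]
is a collision. Here $(x,k)\mapsto(x,k\times x)$ is a submersion onto the manifold $\{(x,y):x\neq0,\ x\perp y\}$. This manifold is mapped diffeomorphically onto an open subset of $\R^3\times\Sp$ by $v-v_*=x+y$, $\sigma=(x-y)/|x+y|$. Hence the hypothesis holds for a.e.\ $(q,x,k)$. Since $g'_*=0$ whenever $(v'_*-p)\cdot n>0$, the integral
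\[
J(q,k)\coloneqq\int_{\R^3}g(q+x+k\times x)\big(1-g(q+x)\big)\big((q+k\times x-p)\cdot n\big)^+dx
\]
vanishes for a.e.\ $(q,k)\in E\times\R^3$.

The linear map $x\mapsto x+k\times x$ has determinant $1+|k|^2$, and invertible affine changes of variables act continuously on $L^1$. As $E$ is bounded, $J$ is therefore continuous. Because $p\in A$, it follows that $J(p,k)=0$ for every $k$. In other words,
\[
g\big(w+k\times(w-p)\big)\leq g(w)\quad\text{for a.e.\ }w\in H_k\coloneqq\{w:(k\times(w-p))\cdot n>0\}.
\]
Replacing $k$ by $\delta k$ with $\delta>0$ does not change the open set $H_k$. Dividing the difference of the two sides by $\delta$ and letting $\delta\to0$, we find
\begin{equation}\label{eq:mono}
\big(k\times(w-p)\big)\cdot\nabla g\leq0\quad\text{in the sense of distributions on }H_k.
\end{equation}

\smallskip
\noindent\textit{Step 2: $g$ is radial.} We have $H_{k+\lambda n}=H_k$ for all real $\lambda$. Apply \eqref{eq:mono} to $k+\lambda n$, divide by $|\lambda|$, and let $\lambda\to\pm\infty$. This gives $(n\times(w-p))\cdot\nabla g=0$ on $H_k$. Every $w$ off the line $p+\R n$ lies in some $H_k$, namely for $k=(w-p)\times n$. So $g$ is invariant under the rotations about this line, and the line must pass through the center of mass of $E$. Move the center of mass to the origin. As $n$ was arbitrary, $g(w)=\Phi(|w|)$ a.e.\ for some $\Phi$. Moreover $p=\ell n$ with $\ell>0$.

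\smallskip
\noindent\textit{Step 3: $\Phi$ is nonincreasing.} Take a unit vector $k\perp n$ and put $e=n\times k$. Then $H_k=\{w\cdot e>0\}$ and $k\times(w-p)=k\times w+\ell e$. Since $(k\times w)\cdot\nabla g=0$, \eqref{eq:mono} says that $e\cdot\nabla g\leq0$ on $\{w\cdot e>0\}$. That is, $\Phi'\leq0$ in the sense of distributions. As $\Phi$ takes only the values $0$ and $1$, the set $E$ is a ball.
\end{proof}

\begin{proposition}\label{prop:zero}
Assume (H5). If $S(f(s))=0$ for some $s>0$, then $f_0$ is saturated.
\end{proposition}

\begin{proof}
We have $f(s)=\one_E$ a.e., with $|E|=\rho$. Let $\phi$ be $f$ or $1-f$. If $v\notin Z$ and $\phi(s,v)=0$, then \eqref{eq:duhamel} forces $\phi(\tau,v)=0$ for all $\tau\leq s$, and $P[\phi](\tau,v)=0$ for a.e.\ $\tau\leq s$. Hence $f(\tau)=\one_E$ a.e.\ for every $\tau\in[0,s]$, and $P[1-\one_E]=0$ a.e.\ on $E$. By Lemma \ref{lem:far}, $E\subset\Ba_{7R}$ up to a null set. By (H5), $B>0$ a.e., so $E$ satisfies the hypothesis of Lemma \ref{lem:ball}.
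\end{proof}

\section{Creation of the Gaussian lower bound}\label{sec:gauss}

We absorb the loss term into a Gaussian weight. For $n\geq0$, let
\begin{gather*}
F(t,v)\coloneqq e^{Kt\jb v^2}f(t,v),\qquad
D_n\coloneqq\{v:|v|^2\leq(2+49\cdot2^n)R^2\},\\
m_n(t)\coloneqq\inf_{v\in D_n\setminus Z}F(t,v).
\end{gather*}
Inequality \eqref{eq:duhamel} remains true with $\jb v^2$ in place of $\jb v^\gamma$. Thus $F$ and $m_n$ are nondecreasing in $t$. Since $\jb v^2=\jb{v'}^2+\jb{v'_*}^2-\jb{v_*}^2$, it also gives
\begin{equation}\label{eq:F}
F(t,v)\geq\int_0^t\int_{\R^3\times\Sp}B\,F'F'_*\,e^{-K\tau\jb{v_*}^2}(1-f_*)\,d\sigma dv_*d\tau\qquad(v\notin Z).
\end{equation}

\begin{lemma}\label{lem:double}
Let $c_*=\frac1{10}c_be^{-K(1+R^2)}$. For $0<t\leq1$ and $v\in D_{n+1}\setminus(D_n\cup Z)$,
\[
F(t,v)\geq c_*2^{-n}\int_0^tm_n(\tau)^2\,d\tau.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:F}, keep only the pairs with
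\[
|v_*|\leq R,\qquad|v-v_*|\,|\sigma\cdot(v+v_*)|\leq R^2.
\]
By \eqref{eq:energies}, $|v'|^2,|v'_*|^2\leq\frac12|v|^2+R^2$, so $v',v'_*\in D_n$. Since $|v|\geq7R$, we have $|v\pm v_*|\geq6R$, and
\[
|\sigma\cdot(v-v_*)|\leq|\sigma\cdot(v+v_*)|+2R\leq3R\leq\tfrac12|v-v_*|.
\]
Hence $B\geq c_b$ by (H2). For each $v_*\in\Ba_R$, the retained $\sigma$ form an equatorial band of area
\[
\frac{4\pi R^2}{|v-v_*|\,|v+v_*|}\geq\frac{4\pi R^2}{|v|^2+|v_*|^2}\geq\frac{4\pi}{101\cdot2^n}\geq\frac{2^{-n}}{10}.
\]
Finally, $\int_{\Ba_R}(1-f_*)\,dv_*\geq1$ by \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (2) follows from Proposition \ref{prop:zero} and from part (1) applied to the solution $f(s+\cdot)$. To prove part (1), take $a$ and $N$ from Proposition \ref{prop:balls} for the ball $D_0$. Decreasing $a$, we may assume $a\leq\min\{1/4,\,c_*/(8N)\}$. Write $\hat t=\min\{t,1\}$.

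\smallskip
\noindent\textit{Lower bound.} We claim that
\begin{equation}\label{eq:induction}
m_n(t)\geq4^n(at)^{2^nN-1}\qquad(n\geq0,\ 0<t\leq1).
\end{equation}
The case $n=0$ follows from Proposition \ref{prop:balls}. Assume \eqref{eq:induction} for $n$. Its right side decreases with $n$, because $a\leq1/4$, so we need only consider $v\in D_{n+1}\setminus(D_n\cup Z)$. There Lemma \ref{lem:double} gives
\[
F(t,v)\geq\frac{c_*8^n}{a(2^{n+1}N-1)}(at)^{2^{n+1}N-1}\geq4^{n+1}(at)^{2^{n+1}N-1},
\]
which proves the claim.

Given $v\notin Z$, choose $n\geq0$ with $2^n\leq\jb v^2<2^{n+1}$. Then $v\in D_n$. By \eqref{eq:induction} and the monotonicity of $F$ in time,
\begin{equation}\label{eq:lower}
f(t,v)\geq\big(e^{-Kt}(a\hat t\,)^N\big)^{\jb v^2}\qquad(t>0).
\end{equation}

\smallskip
\noindent\textit{Upper bound.} For $v\in D_0\setminus Z$, Proposition \ref{prop:balls} and the first term of \eqref{eq:duhamel}, with $s=\hat t$, give
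\begin{equation}\label{eq:upper1}
1-f(t,v)\geq e^{-K(1+51R^2)t}(a\hat t\,)^N.
\end{equation}
For $v\notin D_0\cup Z$, Lemma \ref{lem:far} and the second term of \eqref{eq:duhamel}, with $s=0$, give
\begin{equation}\label{eq:upper2}
1-f(t,v)\geq\frac{c_b\rho}{8K}\big(1-e^{-K\jb v^\gamma t}\big)\geq\frac{c_b\rho}{8}\,te^{-Kt}.
\end{equation}
Since $t+|\ln t|\geq1$, the bounds \eqref{eq:lower}--\eqref{eq:upper2} imply \eqref{eq:main} for $C$ large enough.
\end{proof}

\begin{remark}\label{rem:constants}
The constant $C$ depends on $f_0$ only through $\rho$, $\|f_0\|_{1,2}$, and the parameters $\epsilon,u,r$ in \eqref{eq:seed}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
We use the following case of \cite[Theorem 1.1]{LL}. If $0<\gamma\leq1$, (H1) holds, $\inf b>0$, and $f_0$ is not saturated, then $f(t)$ converges in $L^1_2$, as $t\to\infty$, to a function $f_\infty(v)=(1+e^{\alpha|v-v_0|^2+\beta})^{-1}$ with $\alpha>0$, $\beta\in\R$, and $v_0\in\R^3$.

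Choose $\epsilon>0$ with $2\epsilon\leq f_\infty\leq1-2\epsilon$ on $\Ba_1$. By Chebyshev's inequality, there is $s_0\geq t_0$ such that $\{\epsilon\leq f(s)\leq1-\epsilon\}$ almost fills $\Ba_1$ for all $s\geq s_0$. By Remark \ref{rem:constants}, the solutions $f(s+\cdot)$ with $s\geq s_0$ satisfy \eqref{eq:main} with a common constant $C$. Evaluating them at time $1$ gives the result for $t\geq s_0+1$. On the interval $[t_0,s_0+1]$, apply Theorem \ref{thm:main}-(2) with $s=t_0/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, and B. Wennberg, \textit{Entropy dissipation and long-range interactions}, Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem{AL} R. Alonso and B. Lods, \textit{An entropy-level method for quantitative time-asymptotic in the Fokker-Planck model for fermions -- appearance of non saturation}, arXiv:2609.33396.

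\bibitem{AP} G. An and S. Park, \textit{On the Boltzmann-Fermi-Dirac equation for hard potential: global existence and uniqueness, Gaussian lower bound, and moment estimates}, arXiv:2511.02273.

\bibitem{BL} T. Borsoni and B. Lods, \textit{Quantitative relaxation towards equilibrium for solutions to the Boltzmann-Fermi-Dirac equation with cutoff hard potentials}, J. Funct. Anal. 287 (2024), 110599.

\bibitem{C} T. Carleman, \textit{Sur la th\'eorie de l'\'equation int\'egrodiff\'erentielle de Boltzmann}, Acta Math. 60 (1933), 91--146.

\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee, and S. Park, \textit{A kinetic concentration criterion for large-data Boltzmann dynamics}, arXiv:2610.12093.

\bibitem{LL} B. Liu and X. Lu, \textit{On the convergence to equilibrium for the spatially homogeneous Boltzmann equation for Fermi-Dirac particles}, J. Stat. Phys. 190 (2023); arXiv:2212.09287.

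\bibitem{Lu01} X. Lu, \textit{On spatially homogeneous solutions of a modified Boltzmann equation for Fermi-Dirac particles}, J. Stat. Phys. 105 (2001), 353--388.

\bibitem{Lu08} X. Lu, \textit{On the Boltzmann equation for Fermi-Dirac particles with very soft potentials: global existence of weak solutions}, J. Differential Equations 245 (2008), 1705--1761.

\bibitem{Lu22} X. Lu, \textit{Classification of equilibria for the spatially homogeneous Boltzmann equation for Fermi-Dirac particles}, arXiv:2206.04001.

\bibitem{LW} X. Lu and B. Wennberg, \textit{On stability and strong convergence for the spatially homogeneous Boltzmann equation for Fermi-Dirac particles}, Arch. Ration. Mech. Anal. 168 (2003), 1--34.

\bibitem{M} C. Mouhot, \textit{Quantitative lower bounds for the full Boltzmann equation, Part I: Periodic boundary conditions}, Comm. Partial Differential Equations 30 (2005), 881--917.

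\bibitem{PW} A. Pulvirenti and B. Wennberg, \textit{A Maxwellian lower bound for solutions to the Boltzmann equation}, Comm. Math. Phys. 183 (1997), 145--160.

\end{thebibliography}

\end{document}
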